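\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\begin{document}

\title{On the Mori property of monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a domain and let $S$ be a torsion-free monoid with quotient group $G$. We prove that $D[S]$ is Mori if and only if $D[G]$ and $S$ are Mori, provided that $S$ has non-empty conductor and is weakly Krull or of finite rank. In general, the Mori property does not ascend from a monoid to its algebras. We construct two Mori monoids whose algebras are not Mori over any domain: one has non-empty conductor, and the other is a weakly Krull submonoid of $\Z^2$. As an application, we characterize the monoid algebras that are weakly Krull Mori domains with non-zero conductor.
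\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of monoid algebras $D[S]$, as laid out in Gilmer's book \cite{Gil84}, consists of reading off ideal-theoretic properties of $D[S]$ from the domain $D$ and the monoid $S$. The model result is due to Chouinard \cite{Chou81}: $D[S]$ is Krull precisely when $D$ and $S$ are Krull and the quotient group $G$ of $S$ satisfies the ACC (ascending chain condition) on cyclic subgroups. El Baghdadi and Kim \cite{BK16} proved the analogue for generalized Krull domains. The weakly Krull monoid algebras were determined by Fadinger and Windisch \cite{FW22} under the ACC on cyclic subgroups, and by Chang, Fadinger and Windisch \cite{CFW22} in general.

The other classical generalization of Krull domains keeps the chain condition. A domain or monoid is \textit{Mori} if it satisfies the ACC on divisorial ideals, and it is Krull if it is, in addition, completely integrally closed. This is the basic finiteness condition of factorization theory. In particular, the arithmetic of weakly Krull domains is mostly studied for Mori domains having non-zero conductor in their complete integral closure (see \cite{GHK06, GKR15}). To apply this theory to the algebras of \cite{FW22, CFW22}, one has to know when they are Mori.

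For the coefficient domain, the question has a long history. If $D$ is Mori, then so is $D[X]$, provided that $D$ is integrally closed (Querr\'e \cite{Que80}) or contains an uncountable field (Roitman \cite{Roi89}). Over countable fields there are counterexamples (Roitman \cite{Roi90}). For the monoid, the closest result is due to Park \cite{Park01, Park04}, who proved the analogue of Chouinard's theorem for strong Mori domains, that is, for Mori domains whose localizations at maximal divisorial ideals are Noetherian. To our knowledge, it has not been decided whether the algebra of a Mori monoid over a field is Mori, even for submonoids of $\Z^2$. The corresponding question for atomicity was answered in the negative by Coykendall and Gotti \cite{CG19}.

We settle this question. In Section 3, we show that $D[S]$ is Mori if and only if $D[G]$ and $S$ are Mori, whenever $S$ has non-empty conductor and is weakly Krull or of finite rank (Theorem \ref{main}). Over a field, the condition on the group algebra is just the ACC on cyclic subgroups. In Section 4, we show that the answer is negative in general and that neither of the two hypotheses can be removed. There is a Mori monoid with non-empty conductor and free quotient group, and there is a weakly Krull Mori submonoid of $\Z^2$, whose algebras are not Mori over any domain (Theorems \ref{counter1} and \ref{counter2}). So, in contrast to the case of polynomial rings, an uncountable field of coefficients does not help. We do not obtain a criterion that covers all monoids. In Section 5, however, we characterize the weakly Krull Mori domains with non-zero conductor among all monoid algebras that are domains.

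\section{Preliminaries}

Monoids are commutative and cancellative and, apart from the multiplicative monoids of domains, written additively. A monoid is called torsion-free, or of finite rank, if its quotient group $\mathsf q(S)$ is. For $f=\sum f_sX^s$, we set $\supp f=\{s\mid f_s\neq0\}$, and $D[B]$ denotes the set of all $f$ with coefficients in $D$ and finite support contained in $B$.

Let $S$ be a monoid with quotient group $G$. For $F\subseteq S$, let $F^{-1}=\{x\in G\mid x+F\subseteq S\}$. We denote by
\begin{itemize}
\item $\widehat S=\{x\in G\mid c+\N x\subseteq S\text{ for some }c\in S\}$ the \textit{complete integral closure} of $S$,
\item $(S:\widehat S)=\{c\in G\mid c+\widehat S\subseteq S\}$ the \textit{conductor} of $S$,
\item $\mathfrak X(S)$ the set of minimal non-empty prime ideals of $S$.
\end{itemize}
The monoid $S$ is Mori if and only if every non-empty $F\subseteq S$ has a finite subset $F_0$ with $F_0^{-1}=F^{-1}$. It is \textit{weakly Krull} if $S=\bigcap_{P\in\mathfrak X(S)}S_P$ and each element of $S$ lies in only finitely many $P\in\mathfrak X(S)$. It is \textit{primary} if $S\ne G$ and every element divides a multiple of every non-unit. The monoids $S_P$ with $P\in\mathfrak X(S)$ are primary, and primary monoids are weakly Krull. A domain is Mori if and only if its monoid of non-zero elements is.

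We use the following facts from \cite[Chapter 2]{GHK06}. Krull monoids are Mori, Mori monoids satisfy the ACC on principal ideals, and both classes are closed under localization. If $S$ is Mori with non-empty conductor, then $\widehat S$ is Krull \cite[Theorem 2.3.5]{GHK06}. In that case, the complete integral closure of a localization of $S$ is the corresponding localization of $\widehat S$, so all localizations of $S$ have non-empty conductor.

Let $K$ be a field and let $G$ be torsion-free. If $G$ satisfies the ACC on cyclic subgroups, then $K[G]$ is factorial \cite[Theorem 7.13]{GP74}. If $\Z x_1\subsetneq\Z x_2\subsetneq\cdots$ in $G$, then the ideals $(1-X^{x_n})$ ascend strictly. Hence
\begin{equation}\label{group}
K[G]\text{ is Mori}\iff K[G]\text{ is factorial}\iff G\text{ has ACC on cyclic subgroups.}
\end{equation}
Following \cite{FW22}, we call $S$ \textit{$K$-UMT} if $K[P]$ has height one in $K[S]$ for all $P\in\mathfrak X(S)$. We need \cite[Proposition 3.5 and Theorem 3.7]{FW22} in the following form.

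\begin{theorem}[Fadinger and Windisch]\label{FW}
Let $D$ be a domain with quotient field $K$ and let $S$ be a torsion-free monoid whose quotient group $G$ has ACC on cyclic subgroups. Then $D[S]$ is weakly Krull if and only if $D[G]$ is weakly Krull and $S$ is weakly Krull and $K$-UMT.
\end{theorem}

It is convenient to express the Mori property by a notion from model theory, due to Srour (see \cite{PS84}).

\begin{definition}
Let $\mathcal R\subseteq\mathcal X\times\mathcal Y$ be a relation. A sequence $(x_n,y_n)_{n\in\N}$ is \textit{bad} if $(x_n,y_m)\in\mathcal R$ for all $n<m$ and $(x_n,y_n)\notin\mathcal R$ for all $n$. We call $\mathcal R$ \textit{equational} if there is no bad sequence.
\end{definition}

Subsequences of bad sequences are bad. In a bad sequence, the $x_n$ are pairwise distinct, and so are the $y_n$. In particular, in a monoid the relation $x+y=a$ is equational. The next lemma is standard. For domains, its last part is essentially Roitman's criterion that the rings $R/aR$ satisfy the ACC on annihilators \cite{Roi89}.

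\begin{lemma}\label{eq}\leavevmode
\begin{enumerate}
\item A relation $\mathcal R\subseteq\mathcal X\times\mathcal Y$ is equational if and only if every $F\subseteq\mathcal X$ has a finite subset $F_0$ such that each $y\in\mathcal Y$ related to all elements of $F_0$ is related to all elements of $F$.
\item Finite unions and finite intersections of equational relations are equational. So are their preimages under pairs of maps $\mathcal X'\to\mathcal X$, $\mathcal Y'\to\mathcal Y$.
\item If a monoid $S$ is Mori, then the relation $x+y\in a+S$ on $S\times S$ is equational for all $a\in\mathsf q(S)$. If it is equational for all $a\in S$, then $S$ is Mori.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For a bad sequence, $F=\{x_n\mid n\in\N\}$ has no such subset. Conversely, suppose that $F$ has none. Given $x_1,\ldots,x_{m-1}\in F$, there is an element $y_m$ that is related to all of them but not to some $x_m\in F$. This yields a bad sequence.

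2. A bad sequence for $\mathcal R_1\cup\mathcal R_2$ has a subsequence that is bad for some $\mathcal R_i$, by Ramsey's theorem. For $\mathcal R_1\cap\mathcal R_2$, the same holds by the pigeonhole principle. The last assertion is obvious.

3. For $F\subseteq S$ we have $\{y\in S\mid y+F\subseteq a+S\}=S\cap(a+F^{-1})$, and this set equals $a+F^{-1}$ if $a\in F$. Now apply 1.
\end{proof}

\section{Main Result}

The difficulty in passing from $S$ to $K[S]$ is cancellation: a product $fg$ can lie in $K[a+S]$ although $\supp f+\supp g\not\subseteq a+S$. We deal with it by induction in a Noetherian topology on the set of exponents.

Up to Proposition \ref{key}, we fix a field $K$ and a monoid $T=H\times T_0$, where $H$ is a torsion-free abelian group and $T_0$ is a finitely generated torsion-free monoid. We also fix a Noetherian topology on $T$ for which all translations $t\mapsto t+u$ with $u\in T$ are continuous. Then $H$ acts by homeomorphisms. Every closed set $Y$ has an ordinal rank, given by $\rk Y=\sup\{\rk Y'+1\mid Y'\subsetneq Y\text{ closed}\}$.

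We regard functions $\gamma\colon T\to K$ as formal sums $\sum\gamma(t)X^t$. They form a $K[T]$-module, and $K^Y$ denotes the space of those with support in $Y$. For tuples, we write $f\cdot\gamma=\sum_if_i\gamma_i$.

\begin{lemma}\label{noeth}
Let $\Sigma\subseteq T$ be a finitely generated submonoid and let $Y_1,\ldots,Y_r\subseteq T$ be closed. Let $\mathcal F$ be a set of pairs $(f,Z)$ with $f\in K[\Sigma]^r$ and $Z\subseteq T$ closed. Then, for $\gamma\in K^{Y_1}\times\cdots\times K^{Y_r}$, the system of conditions
\[
\supp(f\cdot\gamma)\subseteq Z,\qquad (f,Z)\in\mathcal F,
\]
is equivalent to a finite subsystem.
\end{lemma}

\begin{proof}
We use induction on $\max_i\rk Y_i$, for all $r$ simultaneously. For each $(f,Z)\in\mathcal F$ and each $i$, delete from the $i$-th component of $f$ all terms $X^u$ with $u+Y_i\subseteq Z$. This does not change the conditions. If all $f$ are now zero, as happens when all $Y_i$ are empty, there is nothing to prove.

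Since $K[\Sigma]$ is Noetherian, there are $(f_1,Z_1),\ldots,(f_m,Z_m)\in\mathcal F$ such that every $f$ occurring in $\mathcal F$ can be written as $f=\sum_lc_l(f)f_l$ with $c_l(f)\in K[\Sigma]$. For every $u$ in the support of the $i$-th component of $f_l$, put
\[
Y_{l,i,u}=\{t\in Y_i\mid t+u\in Z_l\}.
\]
These finitely many sets are closed, and $Y_{l,i,u}\subsetneq Y_i$ because $X^u$ was not deleted. Suppose that $\gamma$ satisfies the $m$ chosen conditions. Then $\supp(f_l\cdot\gamma)$ lies in $Z_l\cap\bigcup_{i,u}(u+Y_i)=\bigcup_{i,u}(u+Y_{l,i,u})$, so we can write
\begin{equation}\label{split}
f_l\cdot\gamma=\sum_{i,u}X^u\eta_{l,i,u}\qquad\text{with }\supp\eta_{l,i,u}\subseteq Y_{l,i,u}.
\end{equation}
Hence $f\cdot\gamma=f'\cdot\eta$, where the tuple $f'=(c_l(f)X^u)_{l,i,u}$ has entries in $K[\Sigma]$ and does not depend on $\gamma$. By the induction hypothesis, applied to the sets $Y_{l,i,u}$, finitely many of the conditions $\supp(f'\cdot\eta)\subseteq Z$ imply all of them. The corresponding pairs $(f,Z)$, together with the $m$ chosen ones, form the required subsystem.
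\end{proof}

If $H$ is not finitely generated, then $K[T]$ becomes Noetherian only after inverting the non-zero elements of $K[H]$. The next lemma clears the resulting denominators.

\begin{lemma}\label{denom}
Let $0\neq d\in K[H]$ and let $Z\subseteq T$ be closed. There are $p_1,\ldots,p_n\in dK[H]$ and closed sets $Z_1,\ldots,Z_n$ such that, for all $w\in K[T]$,
\[
w\in K[Z]\iff p_\nu w\in K[Z_\nu]\text{ for all }\nu\in[1,n].
\]
\end{lemma}

\begin{proof}
We may assume that $d$ is not a unit. Let $H_0$ be the group generated by $\supp d$, and choose an epimorphism $\lambda\colon H_0\to\Z$ that is injective on $\supp d$. Let $H'=\ker\lambda$ and let $\lambda(e)=1$. As a Laurent polynomial in $X^e$ over $K[H']$, the element $d$ has units as its highest and lowest coefficients. So there are $r\in\N$ and $f_k\in K[H']^r$ with
\[
X^{-ke}\equiv f_k\cdot(1,X^e,\ldots,X^{(r-1)e})\pmod{dK[H_0]}\qquad\text{for all }k\in\Z.
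\]
Apply Lemma \ref{noeth} to $\Sigma=H'$, the sets $Y_i=T$ and the pairs $(f_k,Z-ke)$. We obtain an $N$ such that the conditions with $|k|\leq N$ imply all others.

\smallskip\noindent
\textbf{Claim:} Let $t\in T\setminus Z$ and let $\gamma\in K^T$ satisfy $d\gamma=0$. If $\gamma(t+x)=0$ for all $x\in H_0$ with $\lambda(x)>0$ and $t+x\notin Z$, then $\gamma(t)=0$.

\begin{proof}[Proof of Claim]
Call an $H'$-orbit $C\subseteq T$ clean if $C\cap\supp\gamma\subseteq Z$. Let $\gamma_C$ be the tuple of the restrictions of $\gamma,X^e\gamma,\ldots,X^{(r-1)e}\gamma$ to $C$, extended by zero. Then $f_k\cdot\gamma_C$ is the restriction of $X^{-ke}\gamma$ to $C$. Its support lies in $Z-ke$ if and only if $C+ke$ is clean. For $C=t+(N+1)e+H'$, this holds for $|k|\leq N$ by assumption, and hence for all $k$. So $t+H'$ is clean and $\gamma(t)=0$.
\end{proof}

Fix $t\in T\setminus Z$. Every $K$-linear form on $K[H_0]$ is given by $p\mapsto(p\gamma)(t)$ for some $\gamma\in K^{t+H_0}$, and it vanishes on $dK[H_0]$ if and only if $d\gamma=0$. So the claim shows that $1$ lies in the span of $dK[H_0]$ and the monomials $X^{-x}$ with $\lambda(x)>0$ and $t+x\notin Z$. In other words, there is $p_t\in dK[H_0]$ with constant term $1$ such that $\lambda$ is negative on all other exponents of $p_t$, and $t\notin Z+\supp p_t$.

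The sets $Z+\supp p_t$ are closed and their intersection is $Z$. As $T$ is Noetherian, $Z$ is the intersection of finitely many of them, say $Z_\nu=Z+\supp p_\nu$ for $\nu\in[1,n]$. Clearly, $w\in K[Z]$ implies $p_\nu w\in K[Z_\nu]$. Let $w\in K[T]\setminus K[Z]$. The finite set $\supp w\setminus Z$ contains a point $t$ such that it contains no $t+x$ with $x\in H_0$ and $\lambda(x)>0$. Choose $\nu$ with $t\notin Z_\nu$. Then $w(t-y)=0$ for all non-zero $y\in\supp p_\nu$. Thus $(p_\nu w)(t)=w(t)\neq0$, and $p_\nu w\notin K[Z_\nu]$.
\end{proof}

\begin{proposition}\label{key}
Let $Y_1,\ldots,Y_r,Z\subseteq T$ be closed and let $F\subseteq K[T]^r$. For $g\in K[Y_1]\times\cdots\times K[Y_r]$, the system of conditions $f\cdot g\in K[Z]$ with $f\in F$ is equivalent to a finite subsystem. In particular, the relation $fg\in K[Z]$ on $K[T]\times K[T]$ is equational.
\end{proposition}

\begin{proof}
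We use induction on $\max_i\rk Y_i$, for all $r$ and $Z$ simultaneously. As in Lemma \ref{noeth}, we delete all terms $X^u$ with $u+Y_i\subseteq Z$ from the $i$-th components, and we may assume that a non-zero element remains. Let $K(H)$ be the quotient field of $K[H]$. Since $K(H)[T_0]$ is Noetherian, there are $f_1,\ldots,f_m\in F$ such that the image of $F$ in $Q=K[T]^r/\sum_lK[T]f_l$ consists of $K[H]$-torsion elements.

We show that a single non-zero $d\in K[H]$ annihilates the $K[H]$-torsion of $Q$. Choose a finitely generated subgroup $H_0\subseteq H$ such that all $f_l$ have entries in the Noetherian ring $R_0=K[H_0\times T_0]$, and let $Q_0=R_0^r/\sum_lR_0f_l$. The $K[H_0]$-torsion $Q_1$ of $Q_0$ is a finitely generated $R_0$-module, so it is annihilated by some non-zero $d\in K[H_0]$. Now $K[H]$ is free over $K[H_0]$, and $Q=Q_0\otimes_{K[H_0]}K[H]$. Moreover, $(Q_0/Q_1)\otimes K[H]$ embeds into a direct sum of copies of $K(H_0)\otimes K[H]\subseteq K(H)$, so it is torsion-free. Hence the torsion of $Q$ lies in $Q_1\otimes K[H]$ and is annihilated by $d$.

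Thus $df=\sum_lc_l(f)f_l$ with $c_l(f)\in K[T]$ for all $f\in F$. Define $Y_{l,i,u}\subsetneq Y_i$ and $f'$ as in Lemma \ref{noeth}, with $Z_l=Z$. If $f_l\cdot g\in K[Z]$ for all $l$, then \eqref{split} yields $\eta\in\prod K[Y_{l,i,u}]$ with $d(f\cdot g)=f'\cdot\eta$ for all $f\in F$. By Lemma \ref{denom},
\[
f\cdot g\in K[Z]\iff (p_\nu/d)f'\cdot\eta\in K[Z_\nu]\text{ for all }\nu\in[1,n].
\]
For each of the finitely many $\nu$, the induction hypothesis reduces the conditions on the right to those for finitely many $f\in F$. These $f$, together with $f_1,\ldots,f_m$, form the required subsystem. The last assertion is the case $r=1$, $Y_1=T$.
\end{proof}

We now apply this to the complete integral closure of a Mori monoid.

\begin{proposition}\label{local}
Let $K$ be a field and let $S$ be a torsion-free Mori monoid with non-empty conductor whose quotient group $G$ has ACC on cyclic subgroups. If $S$ is primary or of finite rank, then $K[S]$ is Mori.
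\end{proposition}

\begin{proof}
The monoid $T=\widehat S$ is Krull. So $T=\{x\in G\mid v(x)\geq0\text{ for all }v\in\mathcal V\}$ for a set $\mathcal V$ of non-zero homomorphisms $G\to\Z$, almost all of which vanish on any given element. If $S$ is primary, no $v\in\mathcal V$ vanishes on a non-unit of $S$. If $S$ has finite rank, no $v\in\mathcal V$ vanishes on all elements of a maximal independent subset of $G$. In both cases $\mathcal V$ is finite. Thus $G/H$ is free of finite rank for $H=T^\times$, and Gordan's lemma gives $T=H\times T_0$ with $T_0$ finitely generated. Each $v\in\mathcal V$ extends to a valuation on $K[G]$ by $v(f)=\min v(\supp f)$, and $K[T]$ is the subring on which all these are non-negative.

Let $a\in S$ and $Z=a+S$. Translating both variables by an element of the conductor, we see from Lemma \ref{eq} that $x+y\in Z$ is equational on $T\times T$. Give $T$ the topology whose closed sets are generated by the sets $\{t\in T\mid t+u\in Z\}$ with $u\in T$. Every intersection of these sets is a finite subintersection. By Alexander's subbase lemma, every subspace of $T$ is quasi-compact, so $T$ is Noetherian. Translations are continuous and $Z$ is closed. By Proposition \ref{key},
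\begin{equation}\label{monomial}
fg\in K[a+S]\ \text{ is equational on }K[T]\times K[T]\text{ for every }a\in S.
\end{equation}

Assume that $K[S]$ is not Mori. Then, for some non-zero $h\in K[S]$, the relation $fg\in hK[S]$ has a bad sequence $(f_n,g_n)$ of non-zero elements of $K[S]$. In the factorial domain $K[G]$, a greatest common divisor $d$ of all the $f_n$ is already one of $f_1,\ldots,f_k$ for some $k$. Hence $dg_m/h\in K[G]$ for $m>k$. For $v\in\mathcal V$, we have $v(f_n/d)\geq-v(d)$ and $v(dg_m/h)\geq v(d)-v(h)$. So there is $c\in S$ such that $X^cf_n/d$ and $X^cdg_n/h$ lie in $K[T]$ for all $n>k$. These elements form a bad sequence for the relation $fg\in K[2c+S]$, contradicting \eqref{monomial}.
\end{proof}

\begin{theorem}\label{main}
Let $D$ be a domain and let $S$ be a torsion-free monoid with quotient group $G$. Assume one of the following:
\begin{enumerate}
\item[(a)] $S$ has non-empty conductor and is weakly Krull or of finite rank.
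\item[(b)] $S$ is weakly Krull and $S_P$ has non-empty conductor for all $P\in\mathfrak X(S)$.
\end{enumerate}
Then $D[S]$ is Mori if and only if $D[G]$ and $S$ are Mori. In particular, for a field $K$, the algebra $K[S]$ is Mori if and only if $S$ is Mori and $G$ has ACC on cyclic subgroups.
\end{theorem}

\begin{proof}
``$\Rightarrow$'' The ring $D[G]$ is a localization of $D[S]$. Since $x+y\in a+S$ is equivalent to $X^xX^y\in X^aD[S]$, the monoid $S$ is Mori by Lemma \ref{eq}.

``$\Leftarrow$'' Let $K$ be the quotient field of $D$. Then $K[G]$ is Mori, so $G$ has ACC on cyclic subgroups by \eqref{group}. Since $hD[S]=hD[G]\cap hK[S]$ for all $h\in D[S]$, it suffices by Lemma \ref{eq} to show that $K[S]$ is Mori. If $S$ has finite rank and non-empty conductor, this is Proposition \ref{local}. Otherwise (b) holds, because $S$ is Mori. Then $K[S_P]$ is Mori for all $P\in\mathfrak X(S)$ by the same proposition.

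Order $G$ totally, let $0\neq h\in K[S]$, and let $s$ be the largest exponent of $h$. Let $P\in\mathfrak X(S)$ with $s\notin P$, and let $0\ne w\in K[G]$ satisfy $hw\in K[S]$. The largest exponent of $w$ lies in $S-s\subseteq S_P$, and the same argument works if only $hw\in K[S_P]$. Subtracting leading terms one at a time, we get $w\in K[S_P]$. Since $K[S]=K[G]\cap\bigcap_PK[S_P]$, it follows that
\[
hK[S]=K[S]\cap hK[G]\cap\bigcap_{P\in\mathfrak X(S),\ s\in P}hK[S_P].
\]
The last intersection is finite. So $fg\in hK[S]$ is a finite intersection of equational relations on $K[S]\times K[S]$, and $K[S]$ is Mori.
\end{proof}

\section{Counterexamples}

Both counterexamples come from one matrix over $\Z[X^{\pm1},Y^{\pm1},U^{\pm1},V^{\pm1}]$. Put $q=X+X^{-1}$ and
\[
A=\begin{pmatrix}V(1+Y^{-1})&U\\ U^{-1}(Y^{-1}+q+Yq)&V^{-1}(1+Yq)\end{pmatrix},\qquad \ell=(1+X)\,(1,\,-UV).
\]
A direct computation gives $\det A=1$ and
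\begin{equation}\label{ellA}
\ell A=-\bigl(V(X^2+X^{-1})+VY(1+X)q,\ \ UY(1+X)q\bigr).
\end{equation}
Let $E,E_1,E_2\subseteq\Z^4$ be the sets of exponents occurring in $A$, $\ell$ and $\ell A$, respectively. Note that $E$ is also the set of exponents of $A^{-1}$, and that $E_2\subseteq E+E_1$. The point of this choice is that no term of $A$ contributes to a surviving term of both $A^{-1}A$ and $\ell A$. This remains true for convex hulls.

\begin{lemma}\label{gadget}
There is no $t\in E$ with $-t\in\conv E$ and $(t+\conv E_1)\cap E_2\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $t\in E$ with $-t\in\conv E$. The degrees in $(U,V)$ of the four entries of $A$ are the vertices of a square centered at $0$. So $-t$ lies in the convex hull of the exponents of the entry diagonally opposite to the one containing $t$. This leaves for $t$ only the exponents of $V$, $VY^{-1}$, $U$ and $V^{-1}$. Every point of $t+\conv E_1$ then has $Y$-degree at most $0$ and $X$-degree between $0$ and $1$. By \eqref{ellA}, no point of $E_2$ has both properties.
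\end{proof}

Let $G_\infty=\Z\oplus\bigoplus_{k\geq1}\Z^4$. For $z=(z_0,z_1,\ldots)\in G_\infty$, we call $z_k$ the \textit{digit} of $z$ at \textit{level} $k$. Let $Z\in\Z[G_\infty]$ be the variable of level $0$, and let $A_k$ and $\ell_k$ be the copies of $A$ and $\ell$ in the variables of level $k$. For $i,j\in\N$, define elements of $\Z[G_\infty]$ by
\[
f_i=\ell_iA_{i-1}^{-1}\cdots A_1^{-1}\begin{pmatrix}1\\ Z\end{pmatrix},\qquad g_j=(1,\,Z^{-1})\,A_1\cdots A_j\begin{pmatrix}0\\1\end{pmatrix}.
\]
Their supports lie, respectively, in the finite sets
\[
\mathcal U_i=\{0,1\}\times E^{i-1}\times E_1\qquad\text{and}\qquad\mathcal T_j=\{0,-1\}\times E^j,
\]
where all further digits are zero.

\begin{lemma}\label{product}
Every exponent $z$ of $f_ig_j$ has $z_0\in\{0,\pm1\}$. If $i<j$, those with $z_0=0$ lie in $\{0\}\times\{0\}^{i-1}\times E_2\times E^{j-i}$. If $i=j$, some exponent with $z_0=0$ has coefficient $-1$.
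\end{lemma}

\begin{proof}
The part of $\binom1Z(1,Z^{-1})$ that is free of $Z$ is the identity matrix. So, for $i\leq j$, the part of $f_ig_j$ that is free of $Z$ equals $(\ell_iA_i)A_{i+1}\cdots A_j\binom01$. Now use \eqref{ellA}.
\end{proof}

Our aim is to find Mori monoids for which $(f_n,g_n)$ becomes a bad sequence. The first one arises from the following construction.

\begin{lemma}\label{layer}
Let $\Omega$ be a Krull monoid and let $B\subseteq\Omega$ be such that $x+y\in a+B$ is equational on $\Omega\times\Omega$ for all $a\in\Omega$. Then
\[
S(\Omega,B)=\{0\}\cup(B\times\{1\})\cup(\Omega\times\N_{\geq2})
\]
is a Mori monoid with non-empty conductor.
\end{lemma}

\begin{proof}
Clearly, $S=S(\Omega,B)$ is a submonoid of the Krull monoid $T=\Omega\times\N_0$, and $(0,2)+T\subseteq S$. So $\widehat S=T$ and the conductor is non-empty. For $a\in S$, the relation $x+y\in a+S$ is the union of the relations $x+y=a$, $x+y\in a+(B\times\{1\})$ and $x+y\in a+(0,2)+T$. All three are equational, so $S$ is Mori by Lemma \ref{eq}.
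\end{proof}

\begin{theorem}\label{counter1}
There is a Mori monoid $S$ with non-empty conductor and free quotient group such that $D[S]$ is not Mori for any domain $D$.
\end{theorem}

\begin{proof}
Let
\[
\Sigma=\{(x,\lambda,\mu,\nu)\in\Z^4\times\N_0^3\mid x\in(\lambda+\mu)\conv E+\nu\conv E_1\}.
\]
This is the monoid of lattice points of a rational polyhedral cone, so it is Krull. It has only finitely many elements with given $(\lambda,\mu,\nu)$. The monoid $\Omega=\Z\oplus\bigoplus_{k\geq1}\Sigma$ is Krull and has a free quotient group. Let $B_0$ be the set of all $z\in\Omega$ with $z_0=0$ for which there are $1\le i<j$ such that
\begin{gather*}
z_k=(0,1,1,0)\ \text{ for }1\leq k<i,\qquad z_i\in E_2\times\{(1,0,1)\},\\
z_k\in E\times\{(1,0,0)\}\ \text{ for }i<k\leq j,\qquad z_k=0\ \text{ for }k>j.
\end{gather*}
Put $B=B_0\cup\{z\in\Omega\mid z_0=\pm1\}$ and $S=S(\Omega,B)$.

We check the hypothesis of Lemma \ref{layer}. The second part of $B$ gives an equational relation by Lemma \ref{eq}. So assume that $(x_n,y_n)$ is a bad sequence for $x+y\in a+B_0$, and let all digits of $a$ above level $h$ be zero. At each level, only finitely many digits occur among the $x_n$ and $y_n$. After passing to a subsequence, the digits of $x_n$ and of $y_n$ at levels $\leq h$ do not depend on $n$. Replace these digits of $x_n$ by those of $x_1+y_2-a$, and these digits of $y_n$ by zero. This reduces us to the case $a=0$.

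For $z\in\Omega$, write $\lambda(z),\mu(z),\nu(z)$ for the sequences of the last three coordinates of its digits. For $n<m$, let $i(n,m)<j(n,m)$ be the indices belonging to $x_n+y_m\in B_0$. The three sequences of $x_n+y_m$ are the indicator functions of $[1,j(n,m)]$, $[1,i(n,m)-1]$ and $\{i(n,m)\}$. As the $y_m$ are distinct, $j(n,m)\to\infty$ for $m\to\infty$ and fixed $n$. It follows that $\lambda(x_n)$ does not depend on $n$.

If $\nu(y_m)\neq0$, then $i(n,m)$ does not depend on $n<m$. If this happened for infinitely many $m$, then $\mu(x_n)$ and $\nu(x_n)$ would not depend on $n$ either. This is impossible, because the $x_n$ are distinct. So $\nu(y_m)=0$ for large $m$, and then $i(n,m)=i_n$ is determined by $\nu(x_n)$. The $i_n$ are unbounded, again because the $x_n$ are distinct.

Choose $n,n'$ such that $k=i_n<i_{n'}$ and $k$ exceeds all levels at which $x_1$ is non-zero. In particular, $k>i_1$. Let $m$ be large. At level $k$, the digit of $y_m$ equals that of $x_1+y_m$, so it is $(t,1,0,0)$ with $t\in E$. The digit of $x_n$ is then $(e-t,0,0,1)$ with $e\in E_2$, and that of $x_{n'}$ is $(-t,0,1,0)$. Both lie in $\Sigma$, contradicting Lemma \ref{gadget}. Hence $S$ is Mori with non-empty conductor.

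Embed $G_\infty$ into $\Z\oplus\bigoplus_{k\geq1}\Z^7$ by appending zeros to the digits. Let $\beta_i$ have the digit $(0,0,1,0)$ at levels $1,\ldots,i-1$ and $(0,0,0,1)$ at level $i$. Let $\alpha_j$ have the digit $(0,1,0,0)$ at levels $1,\ldots,j$. All their other digits are zero. Then $X^{(\beta_i,2)}f_i$ and $X^{(\alpha_j,2)}g_j$ lie in $D[S]$. By Lemma \ref{product}, their product lies in $X^{(0,3)}D[S]$ for $i<j$, but not for $i=j$. So $D[S]$ is not Mori.
\end{proof}

Next we show that the conductor hypothesis is needed, even for monoids that are both weakly Krull and of finite rank. We replace the independent variables of the different levels by rapidly growing vectors in $\Z^2$. The monoid is made so large that the Mori property has to be checked only near the exponents of the $f_i$ and $g_j$.

\begin{theorem}\label{counter2}
There is a primary Mori monoid $S$ with quotient group $\Z^2$ such that $D[S]$ is not Mori for any domain $D$, while $K[S]$ is weakly Krull for every field $K$.
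\end{theorem}

\begin{proof}
Let $G=\Z^2$, with the Euclidean norm and the injective homomorphism $\deg(x,y)=x+y\sqrt2$. Let $b=(1,0)$.

Let $\varepsilon_1,\varepsilon_2,\ldots$ be the standard basis of $G_\infty$, and let $\Delta\subseteq G_\infty$ consist of the elements whose coordinates all lie in $[-4,4]$. Since the elements of $\mathcal U_i$ and $\mathcal T_j$ have coordinates in $[-1,1]$, every sum of at most four of them, with any signs, lies in $\Delta$. Choose a homomorphism $\pi\colon G_\infty\to G$ with
\[
|\deg\pi(\varepsilon_n)|<2^{-n-2}\qquad\text{and}\qquad\|\pi(\varepsilon_{n+1})\|\geq40\|\pi(\varepsilon_n)\|>0.
\]
Then $|\deg\pi(z)|<1$ for $z\in\Delta$. If $\varepsilon_n$ is the last basis vector occurring in $z\in\Delta$, then $\frac12\|\pi(\varepsilon_n)\|\leq\|\pi(z)\|\leq5\|\pi(\varepsilon_n)\|$. So $\pi|_\Delta$ has finite fibres and vanishes only at $0$, and the set of norms of elements of $\pi(\Delta)$ has arbitrarily long gaps.

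Put $\rho_0=0$, $R_0=1$, $\Gamma_0=\{0\}$ and $\rho_N=10^N$ for $N\geq1$. We choose $w_N\in G$ and real numbers $R_N$ recursively for $N\geq1$. First take $w_N$ with
\begin{equation}\label{far}
3\rho_N+1\leq\deg w_N\leq3\rho_N+2,\qquad\|w_N+\pi(z)\|>9R_{N-1}\rho_N\ \text{ for all }z\in\Delta.
\end{equation}
This is possible by the existence of long gaps, since the norms of the lattice points satisfying the first condition come within distance $3$ of every large real number. Set
\[
W_N=w_N+\pi(\mathcal U_i)\ \text{ if }N=2i-1,\qquad W_N=w_N+\pi(\mathcal T_j)\ \text{ if }N=2j.
\]
The degrees of the elements of $W_N$ lie strictly between $3\rho_N$ and $3\rho_N+3$. Now take $R_N\geq R_{N-1}+1$ so large that $W_N\subseteq\Lambda_N(3)$, where
\[
\Gamma_N=\{x\in G\mid\|x\|\leq R_N\deg x\}\qquad\text{and}\qquad\Lambda_N(c)=c\rho_Nb+\Gamma_N.
\]
We also put $\Lambda_0(c)=\{0\}$. The $\Gamma_N$ form an ascending chain of monoids with $b\in\Gamma_1$, and each has only finitely many elements of bounded degree. Since $R_{N+1}>R_N$,
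\begin{equation}\label{cone}
\Gamma_N\setminus(y+\Gamma_{N+1})\text{ is finite for all }y\in G.
\end{equation}

For $i,j\in\N$, let $\mathcal B_{ij}$ be the set of all $z\in\mathcal U_i+\mathcal T_j$ such that
\[
z_0\neq0,\qquad\text{or else}\qquad i<j,\quad z_1=\cdots=z_{i-1}=0\quad\text{and}\quad z_i\in E_2.
\]
By Lemma \ref{product}, $f_ig_j\in D[\mathcal B_{ij}]$ holds for $i<j$ and fails for $i=j$. All congruences below are modulo $2$. For $1\leq M<N$ with $M\not\equiv N$, write $\{M,N\}=\{2i-1,2j\}$ and put
\[
W_{MN}=(W_M+W_N)\cup\bigl(w_M+w_N+\pi(\mathcal B_{ij})-b\bigr).
\]
For $N\geq1$, let $S_N$ be the union of the following sets:
\begin{enumerate}
\item[(i)] $\Lambda_N(5)$;
\item[(ii)] $W_N+\Lambda_M(c)$ for $0\leq M<N$, where $c=2$ if $M\equiv N$ and $c=4$ otherwise;
\item[(iii)] $W_{MN}+\Lambda_L(1)$ for $0\leq L<M<N$ with $M\not\equiv N$.
\end{enumerate}
The sets in (ii) and (iii) are contained in $W_N+\Lambda_M(2)$, and $S_N\subseteq\Lambda_N(3)$. We define $S=\{0\}\cup\bigcup_{N\geq1}S_N$.

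\smallskip\noindent
\textbf{Claim A:} $S$ is a monoid. For every $z\in G$, there is a finite set $\Phi\subseteq G$ with the following property: if $x,y\in S\setminus\Phi$ and $x+y+z\notin S$, then $x\in W_I+\Phi$ and $y\in W_N+\Phi$ for some $I\not\equiv N$.

\begin{proof}[Proof of Claim A]
Choose $k$ such that $z+\Lambda_I(c)\subseteq\Lambda_I(c-1)$ for all $I\geq k$ and $c\in\N$. For $z=0$ we take $k=0$. In general, any $k\geq1$ with $z+\rho_kb\in\Gamma_1$ will do. Let $x\in S_I$ and $y\in S_N$ with $k<I\leq N$. Then $x+z\in\Lambda_I(2)$. Put $p=x+y+z$.

If $I=N$ or $y\in\Lambda_N(5)$, then $p\in\Lambda_N(5)$. Otherwise $I<N$, and $y$ lies in a set (ii) or (iii) with index $M$. Thus $y\in W_N+y'$ with $y'\in\Lambda_M(2)$. In each of the following cases, $p\in S_N$.
\begin{itemize}
\item If $I<M$, then $p$ lies in the same set (ii), or in $W_{MN}+\Lambda_{\max(I,L)}(1)$.
\item If $I=M$, then $p\in W_N+\Lambda_M(4)$.
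\item If $I>M$ and $I\equiv N$, then $p\in W_N+\Lambda_I(2)$.
\item If $I>M$ and $x\in\Lambda_I(5)$, then $p\in W_N+\Lambda_I(4)$.
\end{itemize}
In the remaining case, $I>M$, $I\not\equiv N$ and $x\in W_I+x'$ with $x'\in\Lambda_J(2)$ for some $J<I$. So $p\in W_{IN}+x'+y'+z$. Let $L'=\max(J,M)<I$. If $L'\geq k$, then $x'+y'+z\in\Lambda_{L'}(1)$ and $p\in S_N$. For $z=0$, this proves that $S$ is a monoid. If $L'<k$, then $x',y'\in\Gamma_{k-1}$. By \eqref{cone}, we have $x'+y'+z\in\Lambda_k(1)$, and hence $p\in S_N$, unless $x'+y'$ lies in a finite set depending only on $z$. In that event $x'$ and $y'$ have bounded degree, so they lie in a finite set too. Finally, by \eqref{cone}, all but finitely many elements of $S$ lie in some $S_I$ with $I>k$.
\end{proof}

For $u\in\mathcal U_i$ and $t\in\mathcal T_j$, we write $\sigma_{ij}(u,t)=w_{2i-1}+w_{2j}+\pi(u+t)$.

\smallskip\noindent
\textbf{Claim B:} For every $z\in G$, there are finite sets $\Phi_1,\Phi_2\subseteq G_\infty$ such that, for all sufficiently large $i$ and $j$ and all $u\in\mathcal U_i$, $t\in\mathcal T_j$,
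\[
\sigma_{ij}(u,t)+z\in S\iff u+t\in(\mathcal U_i+\mathcal T_j+\Phi_1)\cup(\mathcal B_{ij}+\Phi_2).
\]
For $z=-b$, one can take $\Phi_1=\emptyset$ and $\Phi_2=\{0\}$.

\begin{proof}[Proof of Claim B]
Let $\{M,N\}=\{2i-1,2j\}$ with $M<N$, and write $p=\sigma_{ij}(u,t)+z=w+w'+z$ with $w\in W_M$ and $w'\in W_N$. For large $M$, we have $\|z\|\leq\rho_M$ and $\deg p<3\rho_N+4\rho_M$. For reasons of degree, $p$ lies in none of the sets $\Lambda_N(5)$, $W_N+\Lambda_M(4)$, $S_{N'}$ with $N'>N$, and $W_N+\Lambda_{M'}(2)$ with $M'>M$.

If $p\in\Gamma_{N-1}$, then $p$ and $w$ have norm at most $4R_{N-1}\rho_N$. So $\|w'\|\leq9R_{N-1}\rho_N$, contradicting \eqref{far}. If $p\in w''+\Gamma_{M-1}$ with $w''\in W_N$, then $\|p-w''\|\leq4R_{M-1}\rho_M$. So the element $w+w'-w''\in w_M+\pi(\Delta)$ has norm at most $5R_{M-1}\rho_M$, again contradicting \eqref{far}.

Therefore $p\in S$ if and only if $p\in W_{MN}+y$ for some $y\in\bigcup_{L<M}\Lambda_L(1)$. Such a $y$ lies in the finite set $Q=\{y\in\bigcup_{L\geq0}\Lambda_L(1)\mid\deg y\leq\deg z+2\}$, and $Q\subseteq\bigcup_{L<M}\Lambda_L(1)$ for large $M$. So the equivalence holds with
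\[
\Phi_1=\{\delta\in\Delta\mid\pi(\delta)+z\in Q\},\qquad\Phi_2=\{\delta\in\Delta\mid\pi(\delta)+z+b\in Q\}.
\]
The last assertion follows because $|\deg\pi(\delta)|<1$, while non-zero elements of $Q$ have degree at least $10$.
\end{proof}

We show that $S$ is Mori. Assume that $x+y\in a+S$ has a bad sequence. We apply Claim A with $z=-a$ to its terms and pass to a subsequence on which the parities and the summands from $\Phi$ are constant. We obtain $z'\in G$, strictly increasing sequences $(i_n)$ and $(j_n)$, and elements $u_n\in\mathcal U_{i_n}$ and $t_n\in\mathcal T_{j_n}$ such that
\[
p_{nm}=\sigma_{i_nj_m}(u_n,t_m)+z'
\]
lies outside $S$ for $n=m$, and lies in $S$ either for all $n<m$ or for all $n>m$. Take $\Phi_1,\Phi_2$ for $z'$ from Claim B, and let their elements have zero digits above level $h$. We may assume that Claim B applies to all $i_n,j_m$, that $i_1,j_1>h$, and that the digits of $u_n$ and of $t_n$ at levels $\leq h$ do not depend on $n$.

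The set $\mathcal U_i+\mathcal T_j$ is a product over the levels, and for $i,j>h$ its factors at levels $\leq h$ do not depend on $i$ and $j$. So whether $u_n+t_m$ lies in $\mathcal U_{i_n}+\mathcal T_{j_m}+\Phi_1$, or in $\{y\in\mathcal B_{i_nj_m}\mid y_0\neq0\}+\Phi_2$, does not depend on $n$ and $m$. Since $p_{11}\notin S$, neither ever holds. Hence $p_{nm}\in S$ implies
\[
i_n<j_m,\qquad(u_n+t_m)_k=0\ \text{ for }h<k<i_n,\qquad(u_n+t_m)_{i_n}\in E_2.
\]
The first condition cannot hold for all $n>m$. So $p_{13},p_{23}\in S$. Let $t\in E$ be the digit of $t_3$ at level $i_1$. From $p_{13}\in S$ we get $(t+E_1)\cap E_2\neq\emptyset$, and from $p_{23}\in S$ we get $-t\in E$. This contradicts Lemma \ref{gadget}, so $S$ is Mori.

Now let $D$ be a domain and extend $\pi$ to the group algebras. The elements $X^{w_{2i-1}}\pi(f_i)$ and $X^{w_{2j}}\pi(g_j)$ lie in $D[S]$, and $\pi$ is injective on $\mathcal U_i+\mathcal T_j$. By Claim B for $z=-b$, their product lies in $X^bD[S]$ for large $i<j$, but not for large $i=j$. So $D[S]$ is not Mori.

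It remains to prove the other assertions. Let $y\in G$ have positive degree and choose $N$ with $\|y\|<R_N\deg y$. For every $x\in G$, we have $ny-x\in\Lambda_N(5)\subseteq S$ for large $n$. So $S$ is primary, $\mathsf q(S)=G$, and $K[S]\subseteq K[G_+]$ is integral, where $G_+=\{y\in G\mid\deg y\geq0\}$. Assume that a non-zero prime ideal $\mathfrak q$ of $K[S]$ is properly contained in $\mathfrak m=K[S\setminus\{0\}]$. Since $S$ is primary, $\mathfrak q$ contains no monomial, so $\mathfrak q'=\mathfrak qK[G]\cap K[G_+]$ is a prime ideal lying over $\mathfrak q$. The only prime ideal lying over $\mathfrak m$ is $K[G_+\setminus\{0\}]$, and it contains $\mathfrak q'$ by going up. But dividing a non-zero element of $\mathfrak q$ by its term of least degree gives an element of $\mathfrak q'$ with constant term $1$. This contradiction shows that $S$ is $K$-UMT (compare \cite[Section 4]{FW22}), and $K[S]$ is weakly Krull by Theorem \ref{FW}.
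\end{proof}

The rank in Theorem \ref{counter2} cannot be lowered, because all submonoids of $\Z$ are finitely generated.

\section{Applications}

We first combine Theorems \ref{FW} and \ref{main}. The resulting characterization holds for all torsion-free monoids.

\begin{theorem}\label{wkm}
Let $D$ be a domain with quotient field $K$ and let $S$ be a torsion-free monoid with quotient group $G$. Then $D[S]$ is a weakly Krull Mori domain with non-zero conductor if and only if
\begin{enumerate}
\item $D[G]$ is a weakly Krull Mori domain with non-zero conductor, and
\item $S$ is a weakly Krull Mori monoid with non-empty conductor, and $S$ is $K$-UMT.
\end{enumerate}
For $D=K$, the first condition says that $G$ has ACC on cyclic subgroups.
\end{theorem}

\begin{proof}
Each side implies that $K[G]$ is Mori. So we may assume that $G$ has ACC on cyclic subgroups, and the last sentence follows from \eqref{group}.

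``$\Rightarrow$'' The localization $D[G]$ is Mori with non-zero conductor. Let $f\neq0$ lie in the conductor of $D[S]$. Then $fX^x\in D[S]$ for all $x\in\widehat S$, so $\supp f\subseteq(S:\widehat S)$. The remaining properties follow from Theorems \ref{FW} and \ref{main}.

``$\Leftarrow$'' By the same theorems, $D[S]$ is weakly Krull and Mori. Since $\widehat S$ is Krull, so is $K[\widehat S]$ by \cite{Chou81}. Hence $\widehat{D[S]}\subseteq\widehat{D[G]}\cap K[\widehat S]$. Take $c\in(S:\widehat S)$ and a non-zero $f\in D[S]$ in the conductor of $D[G]$. Then $X^cf\,\widehat{D[S]}\subseteq D[G]\cap K[S]=D[S]$.
\end{proof}

By Roitman's example \cite{Roi90}, the condition on $D[G]$ in Theorem \ref{main} cannot be replaced by the condition that $D$ is Mori, even for $S=\N_0$. For the usual coefficient domains, it can be made explicit.

\begin{corollary}
Let $D$, $S$ and $G$ be as in Theorem \ref{main}.
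\begin{enumerate}
\item Let $D$ be strong Mori, for instance Noetherian or Krull. Then $D[S]$ is Mori if and only if $S$ is Mori and $G$ has ACC on cyclic subgroups.
\item Let $G$ be finitely generated, and let $D$ be integrally closed or contain an uncountable field. Then $D[S]$ is Mori if and only if $D$ and $S$ are Mori.
\end{enumerate}
\end{corollary}

\begin{proof}
1. If $G$ has ACC on cyclic subgroups, then $D[G]$ is strong Mori \cite{Park01, Park04}. Now use Theorem \ref{main} and \eqref{group}.

2. If $D$ is Mori, then so are all $D[X_1,\ldots,X_n]$ by \cite{Que80, Roi89}, and hence so is $D[G]$. If $D[S]$ is Mori, then so is $D$ by Lemma \ref{eq}, since $aD[S]\cap D=aD$ for $a\in D$. Now use Theorem \ref{main}.
\end{proof}

Recall that $S$ is \textit{seminormal} if it contains every $x\in\mathsf q(S)$ with $nx\in S$ for all large $n$. For such monoids, no hypothesis on the conductor is needed.

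\begin{corollary}
Let $K$ be a field and let $S$ be a torsion-free seminormal weakly Krull monoid. Then $K[S]$ is Mori if and only if $S$ is Mori and $\mathsf q(S)$ has ACC on cyclic subgroups.
\end{corollary}

\begin{proof}
Let $P\in\mathfrak X(S)$, $a\in P$ and $x\in\widehat{S_P}$, say $c+\N x\subseteq S_P$. Since $S_P$ is primary, $na\in c+S_P$ for all large $n$, and so $n(a+x)\in S_P$. As $S_P$ is seminormal, $a+x\in S_P$. Thus condition (b) of Theorem \ref{main} holds.
\end{proof}

We close with a family of Mori algebras that is not covered by Park's theorem.

\begin{example}
Let $B\subseteq\Z$ be such that $B\cap(B+x)$ is finite for all $x\neq0$, for instance the set of squares. The relation $x+y\in a+B$ has no bad sequence, since two distinct values of $x$ leave only finitely many values of $y$. By Lemma \ref{layer} and Theorem \ref{main},
\[
R=K[S(\Z,B)]=K+Y\,K[B]+Y^2K[X^{\pm1},Y]
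\]
is a Mori domain for every field $K$. The maximal ideal $\mathfrak m$ spanned by the non-constant monomials is divisorial, because $X^nY\in\mathfrak m^{-1}\setminus R$ for $n\notin B$. Since $\mathfrak m/\mathfrak m^2$ has infinite dimension, $R_{\mathfrak m}$ is not Noetherian, and $R$ is not strong Mori.
\end{example}

\begin{thebibliography}{99}

\bibitem{CFW22}
G.W. Chang, V. Fadinger and D. Windisch, \emph{Semigroup rings as weakly Krull domains}, Pacific J. Math. \textbf{318} (2022), 433--452.

\bibitem{Chou81}
L. Chouinard, \emph{Krull semigroups and divisor class groups}, Canad. J. Math. \textbf{33} (1981), 1459--1468.

\bibitem{CG19}
J. Coykendall and F. Gotti, \emph{On the atomicity of monoid algebras}, J. Algebra \textbf{539} (2019), 138--151.

\bibitem{BK16}
S. El Baghdadi and H. Kim, \emph{Generalized Krull semigroup rings}, Comm. Algebra \textbf{44} (2016), 1783--1794.

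\bibitem{FW22}
V. Fadinger and D. Windisch, \emph{A characterization of weakly Krull monoid algebras}, J. Algebra \textbf{590} (2022), 277--292. Numbering as in the preprint arXiv:2009.04182.

\bibitem{GHK06}
A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol. 278, Chapman \& Hall/CRC, 2006.

\bibitem{GKR15}
A. Geroldinger, F. Kainrath and A. Reinhart, \emph{Arithmetic of seminormal weakly Krull monoids and domains}, J. Algebra \textbf{444} (2015), 201--245.

\bibitem{Gil84}
R. Gilmer, \emph{Commutative Semigroup Rings}, Chicago Lectures in Mathematics, 1984.

\bibitem{GP74}
R. Gilmer and T. Parker, \emph{Divisibility properties in semigroup rings}, Michigan Math. J. \textbf{21} (1974), 65--86.

\bibitem{Park01}
M.H. Park, \emph{Group rings and semigroup rings over strong Mori domains}, J. Pure Appl. Algebra \textbf{163} (2001), 301--318.

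\bibitem{Park04}
M.H. Park, \emph{Group rings and semigroup rings over strong Mori domains, II}, J. Algebra \textbf{275} (2004), 771--780.

\bibitem{PS84}
A. Pillay and G. Srour, \emph{Closed sets and chain conditions in stable theories}, J. Symbolic Logic \textbf{49} (1984), 1350--1362.

\bibitem{Que80}
J. Querr\'e, \emph{Id\'eaux divisoriels d'un anneau de polyn\^omes}, J. Algebra \textbf{64} (1980), 270--284.

\bibitem{Roi89}
M. Roitman, \emph{On Mori domains and commutative rings with $CC^\perp$ I}, J. Pure Appl. Algebra \textbf{56} (1989), 247--268.

\bibitem{Roi90}
M. Roitman, \emph{On polynomial extensions of Mori domains over countable fields}, J. Pure Appl. Algebra \textbf{64} (1990), 315--328.

\end{thebibliography}
\end{document}
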